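\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\bo}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Integers in thin subgroups, without spectral theory]
{Representations of integers in thin subgroups of $\SL_2(\Z)$, without spectral theory}
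\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G<\SL(2,\Z)$ be free, finitely generated and without parabolics, and let $\delta$ be the Hausdorff dimension of its limit set. Bourgain and Kontorovich proved that if $\delta>0.99995$, then the numbers $\langle v_0\g,w_0\rangle$, $\g\in\G$, include all but $O(N^{1-\vep_0})$ of the locally admissible integers up to $N$. We give a short proof which uses no spectral gap, no sector estimates and no strong approximation, and in which the minor arcs take one application of the large sieve. It works for $\delta>799/800$ and gives an explicit $\vep_0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BK10}, Bourgain and Kontorovich found primes in thin orbits, where the affine sieve had given only almost-primes. They did so by proving a local-global principle for almost all integers. Their proof rests on the sector estimates of the companion paper \cite{BKS10}, which in turn use the representation theory of $\SL(2,\R)$ and Gamburd's spectral gap \cite{Gam02}. It then needs three separate minor arc estimates, whose ranges are matched by solving a system of inequalities. The aim of this note is to prove the same theorem starting only from the order of growth of the group.

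\subsection{Statement of the Main Theorem}\

Given $\G<\SL(2,\Z)$ and primitive vectors $v_0,w_0\in\Z^2$, put
$$
\cS=\{\langle v_0\g,w_0\rangle:\g\in\G\}.
$$
Call $n\in\Z$ \emph{admissible} if $n\in\cS\pmod q$ for every $q\ge1$. Write $\fE(N)$ for the set of admissible $n\notin\cS$ with $|n|<N$.

\begin{thm}\label{thm:main}
Suppose that $\G$ is free, finitely generated and without parabolics, and that its limit set has Hausdorff dimension
$$
\delta>\frac{799}{800}=0.99875.
$$
Then for every $\vep_0<2\left(\delta-\frac{799}{800}\right)$ we have
$$
|\fE(N)|\ll N^{1-\vep_0}.
$$
\end{thm}

\begin{rmk}
This contains the main theorem of \cite{BK10}, where $\delta>0.9999493550$ and $\vep_0>0$ is unspecified. Our constants are chosen for convenience.
\end{rmk}

\begin{rmk}
Beyond textbook facts, we quote two results. One is the order of growth \eqref{eq:growth} of $\G$, which is how the Hausdorff dimension enters. The other is the classical large sieve \eqref{eq:LS} in two variables.
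\end{rmk}

\begin{rmk}
Zhang \cite{Zh16} treated groups with parabolics, again using \cite{BKS10,Gam02}. For the semigroups of Zaremba's conjecture, density one was obtained in \cite{BK14,Hu15}, and a power saving follows from the uniform congruence counting theorem of \cite{MOW19}, which relies on expanders. Closest in spirit to this note is the work of Frolenkov and Kan \cite{FK13}, whose elementary method gives a positive proportion of the integers in that setting.
\end{rmk}

\subsection{Methods}\

Like \cite{BK10}, we apply the circle method to a bilinear sum $\sum_x\sum_y e(\theta\langle x,y\rangle)$. We take $y$ very short, of size $M=N^{1/800}$. As $\theta$ runs over the minor arcs, the curves $\theta y$ in $\R^2/\Z^2$ belonging to different $y$ then stay apart, and the large sieve gives the whole minor arc bound.

On the major arcs only a lower bound is needed, so we do not prove that $\G$ equidistributes. We let $\g$ be a product of independent random positive matrices of many different sizes. Each Fourier coefficient of the joint law of $\log\langle v\g,w\rangle$ and $\g\bmod q$ is made small by the factors of one suitable size. At the resolution of the major arcs, this law therefore has a density which is equicontinuous, uniformly in $N$. The density has mean $1$, so it is at least $1/2$ on \emph{some} box of fixed size. Changing $v$ within $v_0\G$ moves this box over any admissible $n$. Since the box has fixed size, that last step requires no rate.

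\subsection{Ingredients}\

Several of the devices are borrowed. Products of pigeonholed sets at many scales come from \cite{BK14} and were refined in \cite{FK13}. Lemma \ref{lem:mod} is the argument of Sarnak and Xue \cite{SX91}, which plays a lattice point count against the dimension of a representation; it also underlies \cite{Gam02,CM23}. Freezing some factors of a product to decouple the others follows Bourgain and Dyatlov \cite{BD17}, and Lemma \ref{lem:arch} is a mean square estimate of the kind used by Kaufman \cite{Ka80}. The determinant in Lemma \ref{lem:sep} appears already in \cite[\S6]{BK10}, and \S\ref{sec:minor} may be read as a discrete form of the projection argument in \cite{Ka68}.

\subsection{Organization}\

We construct positive matrices in \S\ref{sec:pos} and the exponential sum in \S\ref{sec:setup}. The major arcs occupy \S\ref{sec:decay} and \S\ref{sec:major}, and the minor arcs \S\ref{sec:minor}. Theorem \ref{thm:main} is deduced in \S\ref{sec:finish}. Throughout, $e(x)=e^{2\pi ix}$, and implied constants may depend on $\G,v_0,w_0$ and on an arbitrarily small $\vep>0$.

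\section{Positive Matrices and Orbital Points}\label{sec:pos}

Let $\G$ be as in Theorem \ref{thm:main}. It is convex cocompact, so by Patterson and Sullivan \cite{Pa76,Su79},
\begin{equation}\label{eq:growth}
\#\{\g\in\G:\|\g\|\le T\}\asymp T^{2\delta}\qquad(T\to\infty).
\end{equation}
We regard $w_0$ as a column, so that $\cS=v_0\G w_0$. As $\G$ contains neither $-I$ nor a parabolic, an element $\mat abcd\ne I$ of $\G$ has no rational eigenvector. Thus $a+d\ne2$ and $bc\neq0$, and \emph{$\G$ acts freely on nonzero integer rows and columns}.

A vector or matrix is \emph{positive} if all its entries are. For positive $X,X'$, write $X\approx_\eta X'$ if the logarithms of corresponding entries differ by at most $\eta$. Under matrix multiplication these errors add.

We may assume that $\G$ contains a positive matrix. Indeed, take an element of trace greater than $2$. Consecutive convergents to the slope of its expanding eigenvector give a basis of $\Z^2$ spanning a narrow cone around that vector, and a high power of the element is positive in this basis. The change of basis, applied also to $v_0$ and $w_0$, preserves $\cS$ and $\delta$.

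Any positive $h\in\G$ has an eigenvalue $\lambda_h>1$, and
\begin{equation}\label{eq:PF}
h^k=\lambda_h^k\,(y_hx_h+o(1))\qquad(k\to\infty)
\end{equation}
for a positive column $y_h$ and a positive row $x_h$.

\begin{lem}\label{lem:sign}
Let $\G'<\G$ have finite index, and let $x$ and $y$ be a nonzero real row and column. Then $xgy$ takes both signs as $g$ ranges over $\G'$.
\end{lem}

\begin{proof}
Otherwise the closed convex cone generated by $\G'y$ is neither $\{0\}$ nor $\R^2$. Its boundary spans one or two lines, and $\G'$ permutes them. So $\G$ is elementary, contrary to $\delta>0$.
\end{proof}

By Lemma \ref{lem:sign} and \eqref{eq:PF}, some $w=h^kgw_0\in\G w_0$ is positive. Fix this $w$ from now on; we have $\cS=v_0\G w$.

\begin{lem}\label{lem:block}
For all large $T$ there is a set $\Omega_T\subset\G$ of $\gg T^{2\delta}(\log T)^{-4}$ positive matrices, with all entries $\asymp T$, such that $\g\approx_{1/\log T}\g'$ for all $\g,\g'\in\Omega_T$.
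\end{lem}

\begin{proof}
Fix a positive $h\in\G$. For any real matrix $X\ne0$, two applications of Lemma \ref{lem:sign} give $g,g'\in\G$ with $x_hgXg'y_h>0$. Then $h^kgXg'h^k$ is positive for large $k$. By compactness of the sphere $\|X\|=1$, there is a finite set of pairs $(g_1,g_2)\in\G^2$ such that for each $X\neq 0$, some $g_1Xg_2$ is positive with all entries $\asymp\|X\|$. By \eqref{eq:growth}, $\G$ therefore contains $\gg T^{2\delta}$ positive matrices with all entries $\asymp T$. Sort them into $O(\log^4T)$ boxes according to the logarithms of their entries, and keep the fullest box.
\end{proof}

The next lemma lets us prescribe the size, sign and residue class of a point of $v_0\G$.

\begin{lem}\label{lem:steer}
Given $\eta>0$ and $q\ge1$, there are a positive row $v_*$ and a number $\lambda_0>0$ with the following property. For every $g\in\G$ and every real $\lambda$ with $|\lambda|\ge\lambda_0$, some $v\in v_0\G$ satisfies
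$$
v\equiv v_0g\pmod q\qquad\text{and}\qquad v/\lambda\approx_\eta v_*.
$$
\end{lem}

\begin{proof}
By the divisor bound applied to $bc=ad-1$, only $O(T^{1+\vep})$ elements of $\Omega_T$ have a given trace. So two elements have distinct traces, and the ratio of these traces is $1+O(1/\log T)$. Take $T$ large and raise both elements to the power $|\SL(2,\Z/q)|$. This gives positive $h_1,h_2\in\G$, congruent to $I$ modulo $q$, with
$$
0<\log\lambda_{h_1}-\log\lambda_{h_2}<\eta/2.
$$
By Lemma \ref{lem:sign}, we can change $g$ within its class modulo $q$ so that $\kappa=(v_0gy_{h_1})(x_{h_1}y_{h_2})$ has the sign of $\lambda$. Only finitely many $g$ are then needed. By \eqref{eq:PF},
$$
v_0gh_1^ih_2^j=\kappa\lambda_{h_1}^i\lambda_{h_2}^j\,(x_{h_2}+o(1))\qquad(i,j\to\infty).
$$
For any $i_0$, the numbers $i\log\lambda_{h_1}+j\log\lambda_{h_2}$ with $i,j\ge i_0$ come within $\eta/2$ of every large real number, as one sees by trading $h_2$ for $h_1$ one factor at a time. So $v_*=x_{h_2}$ will do.
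\end{proof}

\section{Setup of the Exponential Sum and the Arcs}\label{sec:setup}

\subsection{The Set $\Omega$}\

Let $N$ be a large integer, and put
$$
M=N^{1/800},\qquad Q=N^{1/380},\qquad P=N^{1/370}.
$$
Define $T_0$ by $T_0^{90}M=Ne^{-\sqrt{\log N}}$, and note that $P^4\le T_0$. Let $T_{j+1}=T_j^{1/2}$, stopping at $T_J\in[C_0,C_0^2)$. Here $C_0\ge e^{100}$ is a constant beyond which Lemma \ref{lem:block} applies. Form the product sets
$$
\Omega'=(\Omega_{T_0})^{45}(\Omega_{T_1})^{45}\cdots(\Omega_{T_J})^{45},
\qquad
\Omega=\Omega'\,\Omega_M.
$$

\begin{lem}\label{lem:Omega}
Each element of $\Omega$ arises from exactly one choice of factors, and its entries have size $Ne^{-\sqrt{\log N}}(\log N)^{O(1)}$. Moreover $|\Omega|\ge N^{2\delta-o(1)}$, and $\g\approx_1\g'$ for all $\g,\g'\in\Omega$.
\end{lem}

\begin{proof}
The nonnegative matrices in $\SL(2,\Z)$ form the free monoid on $\mat1101$ and $\mat1011$. So if two factorizations of one element begin with $\g$ and $\g'$, then, say, $\g'=\g h$ with $h\in\G$ nonnegative. If $h\ne I$, then $bc\neq0$ forces all entries of $h$ to be at least $1$. The sum of the entries of $\g'$ is then at least twice that of $\g$, contrary to Lemma \ref{lem:block}. Hence $\g=\g'$, and uniqueness follows by induction.

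The other claims hold because there are $O(\log\log N)$ factors, the product of their scales is $MT_0^{90}T_J^{-45}$, and $1/\log M+45\sum_j1/\log T_j\le1$.
\end{proof}

We write $\E$ for the average over $\g\in\Omega$. By the lemma, the factors of $\g$ are independent and uniformly distributed.

\subsection{The Exponential Sum and its Decomposition}\

Let $G=\SL(2,\widehat\Z)$, with Haar probability measure $dg$. Let $B\subset G$ be a residue class to a fixed modulus $q_0$; both are chosen in \S\ref{sec:major}. The vector $v$ will range over
$$
\cV=\{v\in v_0\G:|v|\le e^{2\sqrt{\log N}}\},\qquad|\cV|\le N^{o(1)}.
$$
Define
$$
S_v(\theta)=\E\,\bo_B(\g)\,e(\theta\,v\g w).
$$
Fix a smooth even $\chi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. The major arcs are described by the $1$-periodic function
$$
\fM(\theta)=\sum_{q\le Q}\ \sum_{\substack{a\in\Z\\(a,q)=1}}\chi\left(\frac NQ\Big(\theta-\frac aq\Big)\right).
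$$
The summands have disjoint supports, so $0\le\fM\le1$. Put
$$
\cM_v(n)=\int_0^1\fM(\theta)S_v(\theta)e(-n\theta)\,d\theta,
\qquad
\cE_v(n)=\int_0^1(1-\fM(\theta))S_v(\theta)e(-n\theta)\,d\theta.
$$
All frequencies of $S_v$ lie in $\cS$, so
\begin{equation}\label{eq:cancel}
\cM_v(n)+\cE_v(n)=0\qquad\text{for }n\notin\cS.
\end{equation}

\section{Major Arcs I: Fourier Decay}\label{sec:decay}

Let $\rho$ be a continuous irreducible unitary representation of $G$, of dimension $d_\rho$. Its \emph{level} is the least $r$ such that $\rho$ factors through $\SL(2,\Z/r)$. In this section we prove the following bound in operator norm.

\begin{thm}\label{thm:decay}
Let $\rho$ have level $r$, let $t\in\Z$, and suppose that $H=\max(r,|t|)\le P$. Then, uniformly in positive real rows $v$,
$$
\big\|\E\,(v\g w)^{it}\rho(\g)\big\|\ll H^{-7}.
$$
\end{thm}

We first show that two adjacent factors of $\g$ save nearly $H^{1/2}$.

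\subsection{Large Level}

\begin{lem}\label{lem:mod}
If $\rho$ has level $r\le T^{1/2}$, then for any weights $|\omega(\g)|\le1$,
$$
\big\|\E_{\g\in\Omega_T}\,\omega(\g)\rho(\g)\big\|\ll T^{2-2\delta+\vep}\,r^{-1/2}.
$$
\end{lem}

\begin{proof}
We recall why $d_\rho\gg r^{1-\vep}$. Suppose $r=p^k$ and let $u=\mat1101$. The conjugates of $u^{p^{k-1}}$ generate the kernel of $\SL(2,\Z/p^k)\to\SL(2,\Z/p^{k-1})$, so $\rho(u)$ has an eigenvalue $\zeta$ of order $p^k$. For each unit $m$, the element $u$ is conjugate to $u^{m^2}$, so $\zeta^{m^2}$ is an eigenvalue too. Hence $d_\rho\ge p^k/8$. For general $r$, the representation is a tensor product of these, and the bound follows.

Next we claim that
\begin{equation}\label{eq:pairs}
\#\{(\g,\g')\in\Omega_T\times\Omega_T:\g\equiv\g'\ (\mathrm{mod}\ r)\}\ll T^{4+\vep}r^{-3}.
\end{equation}
The diagonal contributes $O(T^2)$. Otherwise let $h=\g^{-1}\g'=\mat abcd$, and restrict $\|h\|$ to a dyadic range $[R,2R)$, where $R\ll T^2$. Since $2-\tr h=\det(h-I)$ is a nonzero multiple of $r^2$, we have $R\gg r^2$, and there are $O(R/r^2)$ choices for the trace. There are $O(R/r)$ choices for $a$, and then $O(T^\vep)$ for $b$ and $c$, because $bc=ad-1\ne0$. So there are $O(T^\vep R^2r^{-3})$ choices for $h$.

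Given $h$, the matrix $\g$ is determined by its first row $x$. This is a positive primitive vector in the convex region $|x|,|xh|\ll T$, which has area $O(T^2/R)$. Order such vectors by slope. Consecutive ones form with the origin non-overlapping triangles of area at least $1/2$, so there are $O(T^2/R)$ of them. Summing $T^{2+\vep}Rr^{-3}$ over dyadic $R$ gives \eqref{eq:pairs}.

By Plancherel on $\SL(2,\Z/r)$, a group of order at most $r^3$, the square of the norm in the lemma is
\[
\ll\frac{r^3}{d_\rho}\cdot\frac{T^{4+\vep}r^{-3}}{|\Omega_T|^2}\ll\frac{T^{4-4\delta+2\vep}}r.\qedhere
\]
\end{proof}

\subsection{Large Frequency}

\begin{lem}\label{lem:arch}
If $1\le|t|\le T$, then for any $\rho$, any positive row $x$ and any positive column $y$,
$$
\big\|\E_{\g,\g'\in\Omega_T}\,(x\g\g'y)^{it}\rho(\g\g')\big\|\ll T^{2-2\delta+\vep}\,|t|^{-1/2}.
$$
\end{lem}

\begin{proof}
For $\g=\mat abcd\in\Omega_T$, put $\alpha_\g=b/a$ and $\beta_\g=a/c$. The $\alpha_\g$ are distinct fractions with denominators $O(T)$, so they are $\gg T^{-2}$ apart, and they lie in a fixed compact interval $\mathcal I\subset(0,\infty)$. The same holds for the $\beta_\g$. The slope of $x\g$ lies between $b/a$ and $d/c$, which differ by $O(T^{-2})$, and similarly for $\g'y$. Hence
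$$
x\g\g'y=(x\g)_1\,(\g'y)_2\,(\alpha_\g+\beta_{\g'})\,(1+O(T^{-2})).
$$
Apply the operator in the lemma to a unit vector $\xi$. The result has norm at most $\E_\g\|f(\alpha_\g)\|+O(|t|T^{-2})$, where
$$
f(\alpha)=\E_{\g'}\,(\alpha+\beta_{\g'})^{it}\xi_{\g'},\qquad \xi_{\g'}=(\g'y)_2^{\,it}\rho(\g')\xi .
$$
Put $\Delta=T^2/|\Omega_T|\gg1$. Since $\|f\|\le1$ and $\|f'\|\ll|t|$, the spacing of the $\alpha_\g$ gives
$$
\E_\g\|f(\alpha_\g)\|^2\ll\Delta\int_{\mathcal I}\|f(\alpha)\|^2d\alpha+|t|T^{-2}.
$$
Expand the square. On $\mathcal I$, the derivative of $\log\frac{\alpha+\beta}{\alpha+\beta'}$ is monotone and of size $\asymp|\beta-\beta'|$. By the first derivative test and the spacing of the $\beta_\g$,
$$
\int_{\mathcal I}\|f(\alpha)\|^2d\alpha\ll\E_{\g,\g'}\min\Big(1,\frac1{|t|\,|\beta_\g-\beta_{\g'}|}\Big)\ll\frac{\Delta\log T}{|t|}.
$$
As $|t|T^{-2}\le1/|t|$ and $\Delta\ll T^{2-2\delta}\log^4T$, the lemma follows.
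\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
We may assume $H\ge C_0$. Since $H^4\le T_0$, some scale $T=T_j$ lies in $[H^4,H^8]$. Label the $45$ factors of $\g$ at this scale as
$$
\g_1\g_1'\sigma_1\cdot\g_2\g_2'\sigma_2\cdots\g_{15}\g_{15}'\sigma_{15}.
$$
Fix the $\sigma_k$, and all the factors outside these $45$. Each $\sigma_k=\mat abcd$ is nearly of rank one: we have $\sigma_k\approx_{O(T^{-2})}y_kx_k$, where $y_k={}^t(a,c)$ and $x_k=(1,b/a)$. Therefore
$$
v\g w=\kappa\,(1+O(T^{-2}))\prod_{k=1}^{15}x_{k-1}\g_k\g_k'y_k,
$$
where $\kappa>0$ and the positive row $x_0$ depend only on $v$ and the fixed factors.

Up to an error $O(|t|T^{-2})=O(H^{-7})$, the average of $(v\g w)^{it}\rho(\g)$ over the $\g_k,\g_k'$ is thus a product of unitary operators and the fifteen operators
$$
\E_{\g_k,\g_k'}\,(x_{k-1}\g_k\g_k'y_k)^{it}\rho(\g_k\g_k').
$$
If $H=r$, apply Lemma \ref{lem:mod} with $\g_k'$ fixed. If $H=|t|$, apply Lemma \ref{lem:arch}. For small $\vep$ we have $T^{2-2\delta+\vep}\le T^{1/400}\le H^{1/50}$, so each of the fifteen has norm $\ll H^{-12/25}$. Since $15\cdot\frac{12}{25}>7$, we are done.
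\end{proof}

\section{Major Arcs II: The Main Term}\label{sec:major}

We now turn Fourier decay into a lower bound.

\begin{thm}\label{thm:major}
There is a modulus $q_0$, and for each large $N$ a class $B$ modulo $q_0$, with the following property. For every admissible $n$ with $N\le|n|\le2N$, some $v\in\cV$ satisfies
$$
\cM_v(n)\gg\frac1{N\log\log N}.
$$
\end{thm}

\subsection{The Density, and the Choice of $B$ and $v$}\

For a positive real row $v$ and $g\in G$, define
$$
D_{t,r}(v,g)=\sum_{\rho\text{ of level }r}d_\rho\,\E\,(v\g w)^{it}\tr\rho(\g g^{-1}),
\qquad
D=\sum_{|t|\le P}\ \sum_{r\le P}D_{t,r}.
$$
Since $\overline{D_{t,r}}=D_{-t,r}$, the function $D$ is real. If $\Psi$ is a function on $G$ defined modulo some integer at most $P$, then Fourier inversion gives
\begin{equation}\label{eq:invert}
\E\,(v\g w)^{it}\Psi(\g)=\sum_{r\le P}\int_GD_{t,r}(v,g)\Psi(g)\,dg.
\end{equation}
The sum of $d_\rho^2$ over level $r$ is at most $r^3$, so Theorem \ref{thm:decay} gives $\|D_{t,r}\|_\infty\ll r^3\max(r,|t|)^{-7}$. Summing over $|t|,r\le P$, we find
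\begin{equation}\label{eq:Dsum}
\sum_{t,r}\max(r,|t|)\,\|D_{t,r}\|_\infty\ll1,
\qquad
\sum_t\|D_{t,r}\|_\infty\ll r^{-3}.
\end{equation}

By \eqref{eq:Dsum}, there is an integer $H_0$, independent of $N$, such that the terms with $\max(r,|t|)>H_0$ contribute at most $1/8$ to $|D|$. Put $q_0=H_0!$. The remaining terms depend only on $g\bmod q_0$, and they change by $O(\eta)$ when $v$ is replaced by $v'\approx_\eta v$. Hence there is $\eta\in(0,\frac12]$, also independent of $N$, such that
\begin{equation}\label{eq:equi}
|D(v,g)-D(v',g')|\le\tfrac12\qquad\text{if }v\approx_\eta v'\text{ and }g\equiv g'\ (\mathrm{mod}\ q_0).
\end{equation}

\begin{lem}\label{lem:choice}
For large $N$ there is a class $B$ modulo $q_0$ such that, for every admissible $n$ with $N\le|n|\le2N$, some $v\in\cV$ satisfies:
\begin{enumerate}
\item[(a)] $v/n$ is positive, and $|\log(v\g w/n)|\le5$ for all $\g\in\Omega$;
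\item[(b)] $D(v/n,g)\ge\frac12$ for all $g\in B$;
\item[(c)] $vgw\equiv n\pmod{q_0}$ for all $g\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $v_*$ from Lemma \ref{lem:steer}, applied with $\eta$ and $q_0$. The function $D(e^sv_*,g)$ has period $2\pi$ in $s$, and its mean over $s$ and $g$ is $D_{0,1}=1$. So $D(e^{s_0}v_*,g_0)\ge1$ for some $s_0$ and $g_0$. By Lemma \ref{lem:Omega}, after shifting $s_0$ by a multiple of $2\pi$ we have
\begin{equation}\label{eq:range}
|\log(e^{s_0}v_*\g w)|\le\pi+1\qquad\text{for all }\g\in\Omega.
\end{equation}
Let $B$ be the class of $g_0$. By \eqref{eq:equi}, $\int_BD(e^{s_0}v_*,g)\,dg>0$. So \eqref{eq:invert} with $\Psi=\bo_B$ shows that $B$ contains some $\g_0\in\Omega$.

As $n$ is admissible, $n\equiv v_0g_1w\pmod{q_0}$ for some $g_1\in\G$. Put $\lambda=ne^{s_0}$. By \eqref{eq:range} and Lemma \ref{lem:Omega}, $|\lambda|=e^{\sqrt{\log N}}(\log N)^{O(1)}$. Hence Lemma \ref{lem:steer} gives $v\in\cV$ with
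$$
v\equiv v_0g_1\g_0^{-1}\pmod{q_0},\qquad v/n\approx_\eta e^{s_0}v_*.
$$
The congruence gives (c). The approximation gives (a) by \eqref{eq:range}, and (b) by \eqref{eq:equi}.
\end{proof}

Fix such $B$, $n$ and $v$ for the rest of this section. Let $c_q$ be the Ramanujan sum, and for a function $F$ on $G$ put
$$
A_q(F)=\int_GF(g)\,c_q(vgw-n)\,dg.
$$

\subsection{The Archimedean Component}\

Let $K=|n|Q/N\asymp Q$, and write $v\g w=ne^s$. The definition of $\fM$ gives
$$
|n|\,\cM_v(n)=\sum_{q\le Q}\E\,\bo_B(\g)\,c_q(v\g w-n)\,K\widehat\chi\big(K(e^s-1)\big).
$$
Let $\Phi$ be the $2\pi$-periodic function equal to $\chi(s)K\widehat\chi(K(e^s-1))$ on $[-\pi,\pi]$. By (a) we have $|s|\le5<2\pi-1$. Since $\widehat\chi$ decays rapidly, the last factor in the display is therefore $\Phi(s)+O(N^{-2})$.

Expand $\Phi(s)=\sum_{t\in\Z}\phi_te^{its}$. The substitution $u=K(e^s-1)$, together with $\int\widehat\chi=1$, shows that
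\begin{equation}\label{eq:phi}
\phi_t\ll1,\qquad\phi_t=\frac1{2\pi}+O\Big(\frac{1+|t|}K\Big).
\end{equation}
Also $\Phi^{(k)}\ll_kK^{k+1}$, and $P/Q$ is a positive power of $N$, so $\sum_{|t|>P}|\phi_t|\ll N^{-2}$. For $|t|\le P$ we apply \eqref{eq:invert} to the row $v/n$, as we may because $q_0Q\le P$. This yields
\begin{equation}\label{eq:MA}
|n|\,\cM_v(n)=\sum_{q\le Q}A_q(\bo_BW)+O(1/N),
\end{equation}
where
$$
W=\sum_{r\le P}W_r,\qquad W_r(g)=\sum_{|t|\le P}\phi_t\,D_{t,r}(v/n,g).
$$
Each $W_r$ is real and defined modulo $r$. By \eqref{eq:Dsum} and \eqref{eq:phi}, $W(g)=\frac1{2\pi}D(v/n,g)+O(1/K)$. Using (b), and \eqref{eq:Dsum} again, we have for large $N$
\begin{equation}\label{eq:W}
W\ge\tfrac1{20}\ \text{ on }B,\qquad\|W_r\|_\infty\ll r^{-3}.
\end{equation}

\subsection{The Modular Component}\

Write $\fS(F)=\sum_{q\ge1}A_q(F)$, and let $\tau$ be the divisor function.

\begin{lem}\label{lem:sing}
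Let $F$ be a function on $G$ defined modulo $r$. Then
$$
\sum_{q>Q}|A_q(F)|\ll\|F\|_\infty\,\frac{r^2\tau(r|n|)}Q,
$$
and $\fS(F)\ge0$ if $F\ge0$. Moreover, $\fS(\bo_B)\gg1/\log\log N$.
\end{lem}

\begin{proof}
Modulo a prime $p$, the vector $vg$ is uniformly distributed among nonzero vectors, and $w\not\equiv0$. Hence
$$
A_p(1)=-\frac{c_p(n)}{p^2-1}.
$$
If $k\ge2$ and $g\bmod p^{k-1}$ is given, then $vgw$ is uniformly distributed among its $p$ possible values modulo $p^k$. This is because $X\mapsto vXgw$ is a nonzero linear form on traceless matrices modulo $p$. So $c_{p^k}(vgw-n)$ has conditional mean zero.

Write $q=q_1q_2$, where $q_2$ is the largest divisor of $q$ prime to $r$. By the Chinese remainder theorem, $A_q(F)=A_{q_1}(F)A_{q_2}(1)$, and $A_{q_2}(1)$ is multiplicative. By the above, $A_q(F)$ vanishes unless $q_1\mid r$ and $q_2$ is squarefree. In that case
$$
|A_q(F)|\ll\|F\|_\infty\,q_1\frac{(n,q_2)}{q_2^2}\le\|F\|_\infty\,r^2\,\frac{(rn,q)}{q^2}.
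$$
The first claim follows, since $\sum_{q>Q,\ d\mid q}d/q^2\ll1/Q$ for each $d\mid rn$.

For the second, use $\sum_{q\mid m}c_q(x)=m\bo_{m\mid x}\ge0$, and let $m\to\infty$ through factorials. Finally, the same identity and (c) give
\[
\fS(\bo_B)=q_0\operatorname{vol}(B)\prod_{p\nmid q_0}\Big(1-\frac{c_p(n)}{p^2-1}\Big)\gg\prod_{p\mid n}\Big(1-\frac1{p+1}\Big)\gg\frac1{\log\log N}.\qedhere
\]
\end{proof}

\subsection{Conclusion}\

Apply Lemma \ref{lem:sing} to each $\bo_BW_r$, which is defined modulo $q_0r$. By \eqref{eq:W}, extending the sum in \eqref{eq:MA} to all $q$ costs
$$
\ll\sum_{r\le P}\frac{\tau(q_0r|n|)}{rQ}\ll\frac{N^\vep}Q.
$$
By positivity, the completed sum satisfies
$$
\fS(\bo_BW)\ge\tfrac1{20}\fS(\bo_B)\gg\frac1{\log\log N}.
$$
Theorem \ref{thm:major} follows. \qed

\section{The Minor Arcs}\label{sec:minor}

\begin{thm}\label{thm:minor}
Uniformly for $v\in\cV$,
$$
\sum_{n\in\Z}|\cE_v(n)|^2\le N^{1-2\delta+o(1)}M^{-2}.
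$$
\end{thm}

In this section $\|\cdot\|$ denotes the distance to $\Z$ or to $\Z^2$. The large sieve inequality \cite{Hux68} states that if the points $\xi_j\in\R^2/\Z^2$ are at mutual distance at least $\sigma$, where $0<\sigma\le1$, then for any complex numbers $a_x$,
\begin{equation}\label{eq:LS}
\sum_j\Big|\sum_{x\in\Z^2,\ |x|\le L}a_x\,e(x\xi_j)\Big|^2\ll(L+\sigma^{-1})^2\sum_x|a_x|^2.
\end{equation}

Let $\fm=\{\theta\in\R/\Z:\fM(\theta)\ne1\}$. Let $Y=\Omega_Mw$; this is a set of $|\Omega_M|$ positive primitive vectors of length $\asymp M$.

\begin{lem}\label{lem:sep}
Fix $\theta_0\in\R$. As $(\theta,y)$ ranges over $\big(\fm\cap(\theta_0+\frac1N\Z)\big)\times Y$, the points $\theta y\in\R^2/\Z^2$ are at mutual distance $\gg M/N$.
\end{lem}

\begin{proof}
Suppose that $(\theta,y)\neq(\theta',y')$ and $\|\theta y-\theta'y'\|\le M/N$.

If $y\ne y'$, then $q=|\det(y,y')|$ satisfies $1\le q\ll M^2$. Taking the determinant with $y'$ eliminates $\theta'$ and gives $\|q\theta\|\ll M^2/N$. Since $M^2=o(Q)$, this forces $\fM(\theta)=1$, a contradiction.

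So $y=y'$. Represent $\theta-\theta'$ by $\beta$ with $1/N\le|\beta|\le1/2$. There is an integer row $z$ with $zy=1$ and $|z|\ll M$, whence $|\beta|\le|z|\,\|\beta y\|\ll M^2/N$. Thus $|\beta y|<1/2$, and $\|\beta y\|=|\beta y|\gg M/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
For each of the $O(1)$ classes $C\subset G$ modulo $q_0$, put
$$
U_C(\xi)=\frac1{|\Omega'|}\sum_{\g'\in\Omega'\cap C}e(v\g'\xi).
$$
Its frequencies $v\g'$ are distinct and have length at most $N^{1+o(1)}/M$. Once the last factor of $\g$ is fixed, the condition $\g\in B$ confines the rest of the product to one class $C$. So by Cauchy--Schwarz,
$$
|S_v(\theta)|^2\le\frac1{|Y|}\sum_C\sum_{y\in Y}|U_C(\theta y)|^2.
$$
Lemma \ref{lem:sep} and \eqref{eq:LS} now give
$$
\sum_{\theta\in\fm\cap(\theta_0+\frac1N\Z)}|S_v(\theta)|^2\le\frac{N^{2+o(1)}}{M^2\,|Y|\,|\Omega'|}=\frac{N^{2+o(1)}}{M^2\,|\Omega|}.
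$$
Integrate over $\theta_0\in[0,1/N]$ and use $|\Omega|\ge N^{2\delta-o(1)}$. The theorem follows, because $\sum_n|\cE_v(n)|^2\le\int_\fm|S_v|^2$ by Parseval.
\end{proof}

\section{Putting the Estimates Together}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\notin\cS$ be admissible, with $N\le|n|\le2N$. By \eqref{eq:cancel} and Theorem \ref{thm:major}, some $v\in\cV$ has $|\cE_v(n)|\gg1/(N\log\log N)$. By Theorem \ref{thm:minor}, the number of such $n$ is at most
$$
N^{2+o(1)}\sum_{v\in\cV}\sum_n|\cE_v(n)|^2
\le N^{3-2\delta-\frac1{400}+o(1)}
=N^{1-2\left(\delta-\frac{799}{800}\right)+o(1)}.
$$
Summing over dyadic ranges gives the theorem.
\end{proof}

\end{document}
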